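\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneity of difference balanced functions]{A short proof of the homogeneity of difference balanced functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B10; Secondary 94A55}
\keywords{difference balanced function, $d$-homogeneous function, multiplier, $p$-ary sequence with ideal autocorrelation}

\begin{abstract}
Gong and Song conjectured that difference balanced functions from $\gf_{q^n}^*$ to $\gf_q$ are $d$-homogeneous. For $q$ an odd prime, Pott and Wang proved this, up to an unavoidable additive constant, using character sums, prime ideal decompositions and Ma's lemma. We give a short proof which needs none of these tools. It rests on two congruences in a group ring, and all it takes from algebraic number theory is the irreducibility of the $p$-th cyclotomic polynomial. For $q$ an odd prime power, we deduce homogeneity with respect to the prime field.
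\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Sequences with small autocorrelation are needed in communications and cryptography, and many of the best ones come from functions on finite fields. Let $p$ be an odd prime, $q=p^m$ and $n\ge1$. A function $f:\gf_{q^n}^*\to\gf_q$ is {\em balanced} if it takes the value $0$ exactly $q^{n-1}-1$ times and every other value exactly $q^{n-1}$ times. It is {\em difference balanced} if $x\mapsto f(ax)-f(x)$ is balanced whenever $a\in\gf_{q^n}^*$ and $a\neq1$. For $q=p$, difference balanced functions correspond to the $p$-ary sequences of period $p^n-1$ with ideal two-level autocorrelation~\cite{No04}. The standard examples are
\begin{itemize}
\item[--] the trace $\tr:\gf_{q^n}^*\to\gf_q$;
\item[--] the functions of Helleseth and Gong~\cite{HG02};
\item[--] the ternary functions proposed by Lin (see~\cite{HSGH14});
\item[--] compositions of these, formed as in~\cite{GMW62,No04}.
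\end{itemize}
Each of them is {\em $d$-homogeneous}: for some integer $d$ coprime to $q-1$,
$$
f(ax)=a^df(x)\qquad\text{for all } a\in\gf_q^*,\ x\in\gf_{q^n}^*.
$$
Gong and Song~\cite{GS06} conjectured that this is no accident, and that difference balance forces homogeneity. An additive constant has to be allowed, as $\tr(x)+1$ shows. Pott and Wang~\cite[Theorem~5.4 and Remark~3.2]{PW15} settled the case $q=p$: {\em after subtracting a suitable constant, every difference balanced function from $\gf_{p^n}^*$ to $\gf_p$ is balanced and $d$-homogeneous.}

Their proof, the only one we know of, regards the graph of $f$ as a generalized difference set and finds multipliers of this set. It evaluates four classes of characters, decomposes $p$ into prime ideals in the cyclotomic field of order $p(p^n-1)$, applies Ma's lemma, and solves a quadratic group ring equation by minimizing a sum of squares. The closest general result is the multiplier theorem for group rings with cyclotomic coefficients, due to Arasu and Ma and, in the form~\cite[Theorem~3.4]{Tan18}, to Tan. Tan's theorem assumes that $XX^{(-1)}$ is an integer, which fails for the element $X$ naturally attached to $f$. Its proof could be adapted, but it too uses characters and prime ideals, together with Fourier inversion and Kronecker's theorem on roots of unity.

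In this paper we prove the theorem of Pott and Wang without any of these tools. We attach to $f$ two group ring elements $S$ and $T$ with $ST=p^n$, and show that the product stays divisible by $p^n$ when $T$ is replaced by a Galois conjugate. Each coefficient of the new product is a sum of only $p^n$ roots of unity. In a nonzero coefficient these roots must therefore coincide, and this yields the homogeneity of $f$.

The reduction to multipliers is taken from~\cite{PW15}. The plan of proving a divisibility and then comparing sizes is common to the classical multiplier theorems~\cite[Chapter~VI]{BJL99}, as is the use of $p$-th powers modulo $p$; with cyclotomic coefficients the plan appears in~\cite[Section~3]{Tan18}. What we contribute is the exact factorization $ST=p^n$, which removes the case distinctions, and the proof of divisibility by a norm computation (Lemma~\ref{lem-div}), which replaces the ideal theory. None of the cited results is used in our proofs.

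Section~\ref{sec-pre} fixes notation, and Section~\ref{sec-balance} determines the additive constant. The theorem is proved in Section~\ref{sec-mult}. Section~\ref{sec-power}, which is not needed for that proof, treats prime powers, and Section~\ref{sec-con} concludes the paper.

\section{Preliminaries}\label{sec-pre}

In this section we introduce the ring in which we work and record two congruences.

\subsection{Roots of unity}
Let $\zeta$ be a primitive complex $p$-th root of unity. The irreducibility of $1+X+\cdots+X^{p-1}$ over $\bQ$ has the following familiar consequences.

\begin{fact}\label{fact-cyc}
The numbers $\zeta,\ldots,\zeta^{p-1}$ form a $\bbZ$-basis of $\bbZ[\zeta]$, and their sum is $-1$. For each $t\in\gf_p^*$, the field $\bQ(\zeta)$ has an automorphism $\sigma$ with $\sigma(\zeta)=\zeta^t$, and $\sigma^{p-1}$ is the identity.
\end{fact}

Put $\pi=1-\zeta$. In $\bbZ[\zeta]$, the element $\pi$ divides $p$ and $p$ divides $\pi^p$, because
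$$
p\equiv 1+\zeta+\cdots+\zeta^{p-1}=0 \pmod{\pi},\qquad \pi^p\equiv1-\zeta^p=0\pmod p.
$$

\subsection{The group ring}
Put $N=p^n$ and $H=\gf_{p^n}^*$. Let $R=\bbZ[\zeta][H]$ be the group ring, viewed inside $\bQ(\zeta)[H]$. Its elements are the formal sums $\sum_{x\in H}c_x[x]$ with $c_x\in\bbZ[\zeta]$, multiplied by the rule $[x][y]=[xy]$, and we identify $[1]$ with $1$. Any $\sigma$ as in Fact~\ref{fact-cyc} acts on both rings through the coefficients. Every $V\in R$ satisfies
\begin{equation}\label{eqn-cong}
\sigma(V)\equiv V\quad\text{and}\quad V^N\equiv V \pmod{\pi R}.
\end{equation}
Indeed, $R$ is commutative and $p\in\pi R$, so both congruences are preserved by sums and differences. They hold for $V=\zeta^j[x]$, since $\zeta\equiv1$ and $x^N=x$.

\section{The balance property}\label{sec-balance}

For $q$ prime, the next result goes back to Ludkovski and Gong; see~\cite{Bor11} for a proof and for the role of the constant. The general case is~\cite[Theorem~3.1]{PW15}. We use the first of the two counts made there and complete the square.

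\begin{theorem}\label{thm-balance}
If $f:\gf_{q^n}^*\to\gf_q$ is difference balanced, then $f-c$ is balanced for exactly one $c\in\gf_q$.
\end{theorem}

\begin{proof}
Put $\lambda=q^{n-1}$, and let $f$ take the value $b$ exactly $\lambda+e_b$ times, so that $\sum_be_b=-1$. Counting the pairs $(a,x)$ with $f(ax)=f(x)$ gives
$$
\sum_{b\in\gf_q}(\lambda+e_b)^2=(q\lambda-1)+(q\lambda-2)(\lambda-1)=q\lambda^2-2\lambda+1.
$$
The left side equals $q\lambda^2-2\lambda+\sum_be_b^2$, so $\sum_be_b^2=1$. Hence one of the integers $e_b$ is $-1$ and the others are $0$.
\end{proof}

\section{Multipliers and homogeneity}\label{sec-mult}

We now prove the theorem of Pott and Wang, beginning with the divisibility statement. The identity that opens its proof is the easy half of Hilbert's Theorem~90: a quotient $S/\sigma(S)$ has norm $1$.

\begin{lemma}\label{lem-div}
Let $\sigma$ be as in Fact~\ref{fact-cyc}. If $S,T\in R$ and $ST=N$, then $S\sigma(T)\in NR$.
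\end{lemma}

\begin{proof}
Put $U=S\sigma(T)/N\in\bQ(\zeta)[H]$. All products below run over $0\le i\le p-2$. Since $\sigma^{p-1}$ is the identity,
$$
\prod_i\sigma^i(U)=\prod_i\frac{\sigma^i(S)\,\sigma^{i+1}(T)}{N}=\prod_i\frac{\sigma^i(ST)}{N}=1.
$$
As $N$ divides a power of $\pi$, there is a least $k\ge0$ for which $V=\pi^kU$ lies in $R$. Suppose that $k\ge1$. The first congruence in~\eqref{eqn-cong} gives
$$
V^{p-1}\equiv\prod_i\sigma^i(V)=\prod_i\sigma^i(\pi^k)\equiv0\pmod{\pi R}.
$$
Since $N\ge p-1$, the second gives $V\equiv V^N\equiv0\pmod{\pi R}$. Thus $\pi^{k-1}U\in R$, contrary to the choice of $k$. So $k=0$ and $U\in R$.
\end{proof}

The next theorem says that multiplying the values of $f$ by $t$ merely translates the graph of $f$. In the language of~\cite{PW15}, the pair $(1,t)$ is a {\em multiplier}.

\begin{theorem}\label{thm-mult}
Let $f:H\to\gf_p$ be balanced and difference balanced, and let $t\in\gf_p^*$. Then there is an $a\in H$ such that $f(ax)=tf(x)$ for all $x\in H$.
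\end{theorem}

\begin{proof}
Let $\sigma(\zeta)=\zeta^t$, and put
$$
S=\sum_{x\in H}\zeta^{f(x)}[x],\qquad T=\sum_{x\in H}\bigl(\zeta^{-f(x)}-1\bigr)[x^{-1}].
$$
Every balanced function $g:H\to\gf_p$ has $\sum_x\zeta^{g(x)}=-1$. Hence the coefficient of $[a]$ in $ST$ is
$$
\sum_{x\in H}\zeta^{f(ax)}\bigl(\zeta^{-f(x)}-1\bigr)=1+\sum_{x\in H}\zeta^{f(ax)-f(x)},
$$
which is $N$ for $a=1$ and $0$ otherwise. That is, $ST=N$. In the same way, the coefficient of $[a]$ in $S\sigma(T)$ is
$$
C(a)=1+\sum_{x\in H}\zeta^{f(ax)-tf(x)}.
$$
Since $S\sigma(T)\cdot\sigma(S)T=N^2\neq0$, we can choose $a$ with $C(a)\ne0$. By Lemma~\ref{lem-div}, $C(a)\in N\bbZ[\zeta]$.

Of the $N$ terms of $C(a)$, the initial $1$ included, let $\mu_j$ be equal to $\zeta^j$, for $0\le j\le p-1$. Then
$$
C(a)=\sum_{j=1}^{p-1}(\mu_j-\mu_0)\zeta^j,
$$
so by Fact~\ref{fact-cyc} some $\mu_j-\mu_0$ is a nonzero multiple of $N$. As $0\le\mu_j\le N$ and $1\le\mu_0\le N$, this forces $\mu_0=N$. Thus every term of $C(a)$ equals $1$, which is the assertion.
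\end{proof}

It remains to see that $a$ lies in the prime field.

\begin{theorem}[Pott and Wang]\label{thm-main}
Let $f:\gf_{p^n}^*\to\gf_p$ be difference balanced, and let $c$ be the constant for which $f-c$ is balanced. Then $f-c$ is $d$-homogeneous for some $d$ with $\gcd(d,p-1)=1$.
\end{theorem}

\begin{proof}
The constant exists by Theorem~\ref{thm-balance}. Subtracting it does not change the differences of $f$, so we may assume that $c=0$. Apply Theorem~\ref{thm-mult} to a generator $t$ of $\gf_p^*$. Then
\begin{equation}\label{eqn-iter}
f(a^ix)=t^if(x)\qquad\text{for all } i\ge0,\ x\in H.
\end{equation}
If $a^i=1$, then $t^i=1$, because $f$ is not the zero function. If $t^i=1$, then $f(a^ix)-f(x)$ vanishes identically and is not balanced, so $a^i=1$. Hence $a$ has order $p-1$ and generates $\gf_p^*$, the only subgroup of $H$ of that order. It follows that $t=a^d$ with $\gcd(d,p-1)=1$, and~\eqref{eqn-iter} becomes $f(bx)=b^df(x)$ for all $b=a^i\in\gf_p^*$.
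\end{proof}

\section{Prime powers}\label{sec-power}

For general $q=p^m$, homogeneity with respect to $\gf_p^*$ survives.

\begin{corollary}\label{coro-power}
Let $f:\gf_{q^n}^*\to\gf_q$ be balanced and difference balanced. Then there is an integer $d$ coprime to $p-1$ such that $f(ax)=a^df(x)$ for all $a\in\gf_p^*$ and $x\in\gf_{q^n}^*$.
\end{corollary}

\begin{proof}
Let $W$ be the $\gf_p$-vector space of all functions $\ell\circ f$, where $\ell:\gf_q\to\gf_p$ is $\gf_p$-linear. The fibres of a nonzero $\ell$ have equal size, so every nonzero $g\in W$ is a balanced and difference balanced function from $\gf_{p^{mn}}^*$ to $\gf_p$. Fix a generator $a$ of $\gf_p^*$. By Theorem~\ref{thm-main}, each such $g$ is an eigenvector of the linear map $g(x)\mapsto g(ax)$, with an eigenvalue that generates $\gf_p^*$. A linear map for which all nonzero vectors are eigenvectors is a scalar. So this map acts on $W$ as $a^d$ for a single $d$ coprime to $p-1$. Then $\ell\bigl(f(ax)-a^df(x)\bigr)=0$ for all $\ell$, and the claim follows.
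\end{proof}

\begin{remark}
For $m\ge2$ one cannot ask for homogeneity with respect to $\gf_q^*$. Let $\alpha$ generate $\gf_q^*$. Neither $\alpha$ nor $\alpha^2$ lies in $\gf_p$, so there is a surjective $\gf_p$-linear map $L:\gf_{q^n}\to\gf_q$ with $L(1)=1$ and $L(\alpha)=\alpha^2$. On $\gf_{q^n}^*$ it is balanced, and it is difference balanced because $L(ax)-L(x)=L((a-1)x)$. If $L-c$ were $d$-homogeneous, then $d$ would be odd, and $L(-x)=-L(x)$ would give $c=0$. But then $\alpha^d=\alpha^2$, which makes $d$ even. We claim no priority for this simple example; in particular, we have not been able to compare this section with the later note~\cite{PW15b}.
\end{remark}

\section{Conclusions}\label{sec-con}

The Gong--Song conjecture for odd primes follows from the factorization $ST=p^n$ and the congruences~\eqref{eqn-cong}. The argument works because $p^n$ plays two roles: it is a power of $p$, as Lemma~\ref{lem-div} requires, and it is the number of terms in $C(a)$. The argument does not say which homogeneous functions are difference balanced, and to our knowledge the classification problem raised in~\cite{PW15} remains open.

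\end{document}
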